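\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ap}{\mathcal{AE}}
\newcommand{\baire}{\N^{\N}}

\begin{document}

\title[Short proofs of realization theorems]{Short proofs of realization theorems for countable Borel equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Frisch, Kechris, Shinko and
Vidny\'anszky that an aperiodic countable Borel equivalence relation on an
uncountable space can be realized with dense classes in any perfect Polish
space. It uses only the Lusin--Novikov theorem and the Borel isomorphism
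theorem, and shows that any countably many uncountable Borel sets can be made
complete sections. We also give short independent proofs of two of their
results on subshifts: the characterization of amenability, and the existence of
a compressible universal minimal subshift, which we obtain over $\F_2$ in place
of $\F_4$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Topological realizations}
This note concerns the memoir \cite{FKSV} of Frisch, Kechris, Shinko and
Vidny\'anszky on countable Borel equivalence relations (CBER). Write
$E\cong_B F$ when some Borel bijection between the underlying spaces carries
$E$ onto $F$. In that case $F$ is a \textbf{realization} of $E$. A realization
in a Polish space is \textbf{minimal} if each of its classes is dense, and a
\textbf{complete section} is a set that meets every class.

\textit{Throughout, $\ap$ denotes the class of {\upshape CBER} that live on an
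uncountable standard Borel space and have only infinite classes. Perfect
spaces, compact spaces and subshifts are nonempty, and measures are Borel
probability measures.}

The memoir contains many results. We take as its main theorem the one with
which it opens, and our main purpose is to simplify its proof.

\begin{thm}[{\cite[Theorem 1.1]{FKSV}}]\label{main}
If $E\in\ap$ and $Y$ is a perfect Polish space, then $E$ has a minimal
realization in $Y$.
\end{thm}

The topology of $Y$ turns out to play almost no role. We prove the following
stronger statement (see Section~\ref{sec-real}). Its hypothesis on the sets
$B_n$ is necessary, since a complete section for a relation in $\ap$ is
uncountable.

\begin{thm}\label{sections}
Let $E\in\ap$, and let $B_1,B_2,\dots$ be uncountable Borel subsets of a
standard Borel space $Y$. Then $E$ has a realization in $Y$ for which every
$B_n$ is a complete section.
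\end{thm}

The proof of Theorem~\ref{main} in \cite[Section 4.1]{FKSV} reduces to two
model relations by means of the Borel inclusion order. It thereby depends on
the Glimm--Effros dichotomy, Nadkarni's theorem, the ergodic decomposition,
Dye's theorem and the classification of hyperfinite CBER.

The closest earlier work, and the shortest route to Theorem~\ref{main} known to
us, is the construction of minimal $F_\sigma$ realizations in
\cite[Theorem 6.2]{FKSV}. The idea of sending disjoint complete sections onto
disjoint sets spread through the target space appears there, and we use it too.
That argument, which has a further aim, passes through an uncountable partial
transversal, the Feldman--Moore theorem, a change of topology and the
characterization of the Baire space. To reach a general $Y$ one must then map
$\baire$ continuously and bijectively onto $Y$. It also takes the disjoint
complete sections as known; these are usually derived from the Slaman--Steel
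marker lemma, as in \cite[Proposition 1.2.6]{CM17}.

Our proof needs none of these tools. On each side we repeatedly remove one
piece from a large set while keeping the remainder large, and then we match the
pieces.

\subsection{Subshifts}
We also give short proofs of two further principal results of the memoir.
Neither is used for Theorem~\ref{main}. The first (see Section~\ref{sec-amen})
sharpens a theorem of Giordano and de la Harpe \cite{GH97}.

\begin{thm}[{\cite[Theorem 1.6]{FKSV}}]\label{amen}
A countable group $\Gamma$ is amenable iff each subshift of $2^\Gamma$ carries
an invariant measure.
\end{thm}

The proof in \cite{FKSV} uses Hall's theorem to build a paradoxical subshift
over a large alphabet, and then codes it with two symbols. The authors also
report a proof by Zucker that uses strongly proximal flows, which we have not
seen. The theorem can be deduced as well from earlier work of Moore
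\cite[Theorem 1.3]{Moo13}. We borrow Moore's device of rounding a bounded
function to a two-valued one. He finishes with two recursive constructions of
convolution products. We instead round just once, on a minimal compact convex
invariant set, a standard object from the theory of Furstenberg and Glasner
\cite{Gla76}.

The second result (see Section~\ref{sec-univ}) is proved with $\F_4$ in place
of $\F_2$ in \cite[Theorem 1.4(2)]{FKSV}. The version for $\F_2$ answers
\cite[Problem 5.7]{FKSV}.

\begin{thm}\label{univ}
Each compressible universal {\upshape CBER} is Borel isomorphic to the orbit
equivalence relation of a minimal subshift of $2^{\F_2}$. The same holds for
$\F_n$, $2\le n\le\infty$.
\end{thm}

The use of a wreath product action to combine minimality with universality is
due to \cite[Section 5.1]{FKSV}. We work with lamps on a full shift, so that no
auxiliary minimal subshift is needed. We then pass to two generators by the
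standard construction of inducing from a subgroup of finite index.

\subsection{Organization}
Section~\ref{sec-prelim} states the results that we quote.
Section~\ref{sec-real} contains the whole proof of Theorems~\ref{main}
and~\ref{sections}. Section~\ref{sec-shift} treats subshifts, and
Section~\ref{sec-prob} recalls two problems. No result of \cite{FKSV} is used
in the proofs, and its theorems other than those treated here are outside our
scope.

\section{Preliminaries}\label{sec-prelim}

\subsection{Borel sets}\label{sec-borel}
Section~\ref{sec-real} relies on two textbook theorems.

The \textbf{Borel isomorphism theorem} says that any two uncountable standard
Borel spaces are Borel isomorphic \cite[15.6]{Kec95}. It applies in particular
to uncountable Borel subsets of standard Borel spaces.

The \textbf{Lusin--Novikov theorem} says that a Borel subset of a product of
two standard Borel spaces with countable vertical sections is a countable union
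of graphs of Borel functions with Borel domains \cite[18.10]{Kec95}. Apply it
to a CBER $E$ on $X$ and extend the functions by the identity. This gives Borel
maps $g_i\colon X\to X$ with $[x]_E=\{g_i(x):i\in\N\}$. Hence for every Borel
$B\subseteq X$,
\begin{equation}\label{count}
 x\mapsto |B\cap[x]_E|\in\N\cup\{\infty\}\quad\text{is Borel},
\end{equation}
as it counts the $i$ with $g_i(x)\in B\setminus\{g_j(x):j<i\}$.

\subsection{Group actions}
The following is needed only in Section~\ref{sec-shift}. A countable group
$\Gamma$ acts on $[0,1]^\Gamma$ and on $2^\Gamma$ by
$(\delta\cdot y)(\gamma)=y(\delta^{-1}\gamma)$. A \textbf{subshift} is a closed
invariant subset of $2^\Gamma$. An action is \textbf{minimal} if all its orbits
are dense. The group is \textbf{amenable} if each of its continuous actions on
a compact Hausdorff space has an invariant regular measure.

A CBER is \textbf{compressible} if some Borel injection maps each class onto a
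proper subset of itself, and \textbf{universal} if all CBER are Borel reducible
to it. For Theorem~\ref{univ} we quote two facts.
\begin{enumerate}
\item[(a)] The orbit equivalence relation of the shift on $2^{\F_2}$ is
universal \cite[Proposition 1.8]{DJK94}.
\item[(b)] Two compressible CBER, each Borel reducible to the other, are Borel
isomorphic \cite[Section 2]{DJK94}; see also \cite[Proposition 3.27]{Kec25}.
\end{enumerate}

\section{Minimal realizations}\label{sec-real}

The statement of the first lemma is known \cite[Proposition 1.2.6]{CM17}, and
the second is a Borel form of the classical disjoint refinement lemma. We prove
both directly.

\begin{lem}\label{source}
If $E\in\ap$ lives on $X$, then there are pairwise disjoint Borel complete
sections $A_0,A_1,\dots$ for $E$.
\end{lem}

\begin{proof}
We may assume $X=\R$. Let $I_0,I_1,\dots$ list the open intervals with rational
endpoints. Suppose that a Borel set $S$ meets every class in an infinite set.
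For $x\in X$, let $k(x)$ be the least $k$ such that
\[
 S\cap[x]_E\cap I_k\neq\emptyset
 \quad\text{and}\quad
 (S\cap[x]_E)\setminus I_k\ \text{is infinite}.
\]
Such a $k$ exists: of two disjoint intervals that both meet $S\cap[x]_E$, at
least one omits infinitely many of its points. The function $k$ is constant on
classes, and it is Borel by \eqref{count}. So
$A=\{x\in S:x\in I_{k(x)}\}$ is a Borel complete section, and $S\setminus A$
still meets every class in an infinite set.

Start with $S=X$ and repeat. Let $A_n$ be the set removed at step $n$.
\end{proof}

\begin{lem}\label{target}
If $B_0,B_1,\dots$ are uncountable Borel subsets of a standard Borel space $Y$,
then there are pairwise disjoint uncountable Borel sets $K_n\subseteq B_n$.
\end{lem}

\begin{proof}
Suppose that a Borel set $S$ meets every $B_m$ in an uncountable set, and fix
$n$. Since $S\cap B_n$ is Borel isomorphic to $\R^2$, it splits into
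uncountable Borel sets $P_t$, $t\in\R$. For each $m$ there is at most one $t$
with $(S\cap B_m)\setminus P_t$ countable, because the sets obtained from two
different values of $t$ cover $S\cap B_m$. So for some $t$, the set
$S\setminus P_t$ still meets every $B_m$ in an uncountable set.

Start with $S=Y$ and do this for $n=0,1,\dots$ in turn. Let $K_n$ be the set
$P_t$ removed at step $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sections}]
Let $E$ live on $X$, put $B_0=Y$, and take $A_n$ and $K_n$ from the two lemmas.
By enlarging $A_0$ and $K_0$ we can assume that $X=\bigsqcup_n A_n$ and
$Y=\bigsqcup_n K_n$. Each $A_n$ is uncountable, since it meets all of the
uncountably many classes. So there are Borel isomorphisms $A_n\to K_n$, and
their union is a Borel isomorphism $f\colon X\to Y$. The relation
$(f\times f)(E)$ realizes $E$, and each of its classes meets
$f(A_n)=K_n\subseteq B_n$ for every $n$.
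\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $B_1,B_2,\dots$ be a basis of nonempty open sets for $Y$. Points of $Y$ are
nowhere dense, so each $B_n$ is uncountable by the Baire category theorem. Now
apply Theorem~\ref{sections}. A class that meets every $B_n$ is dense.
\end{proof}

The application to markers in \cite[Theorem 1.2]{FKSV} follows at once. A
\textbf{Lusin marker scheme} for $E$ on $X$ is a family $(A_s)_{s\in\N^{<\N}}$
of Borel complete sections such that $A_\emptyset=X$ and the sets
$A_{s^\frown n}$, $n\in\N$, are disjoint subsets of $A_s$. It has
\textbf{type I} if these subsets cover $A_s$ and the intersection along each
branch is a single point. It has \textbf{type II} if
$\bigcap_n\bigcup_{|s|=n}A_s=\emptyset$.

\begin{cor}
Each $E\in\ap$ has Lusin marker schemes of both types.
\end{cor}

\begin{proof}
Apply Theorem~\ref{sections} to the sets $\{y\in\baire:s\subseteq y\}$ for
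type I, and to the sets $\{(k,y)\in\N\times\baire:k\ge|s|,\ s\subseteq y\}$ for
type II. Then pull these sets back to $X$.
\end{proof}

\section{Subshifts}\label{sec-shift}

\subsection{Amenability}\label{sec-amen}

\begin{proof}[Proof of Theorem~\ref{amen}]
One direction is immediate from the definition. For the other, assume that each
subshift of $2^\Gamma$ has an invariant measure, and let $\Gamma$ act
continuously on a compact Hausdorff space $M$. The regular measures on $M$ form
a weak$^*$ compact convex set. By Zorn's lemma, it contains a minimal nonempty
closed convex invariant subset $Q$. It suffices to show that $Q$ is a single
point.

Suppose not. Integrating a continuous function that distinguishes two elements
of $Q$, and rescaling, we get a continuous affine $f\colon Q\to\R$ with
$f(Q)=[0,2]$. Put
\[
 R=\{(q,y)\in Q\times[0,1]^\Gamma:
 y(\gamma)\le f(\gamma^{-1}\cdot q)\le y(\gamma)+1
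 \text{ for all }\gamma\in\Gamma\}.
\]
This set is compact, convex and invariant under the diagonal action. Hence its
projection $S\subseteq[0,1]^\Gamma$ is compact, convex and invariant. Moreover
$S$ meets $2^\Gamma$: take any $q\in Q$, and let $y(\gamma)$ be $0$ if
$f(\gamma^{-1}\cdot q)\le1$ and $1$ otherwise.

So $S\cap2^\Gamma$ is a subshift. Let $\mu$ be an invariant measure on it. The
barycenter $\bar y(\gamma)=\int y(\gamma)\,d\mu(y)$ lies in $S$, since $S$ is
compact and convex. By invariance of $\mu$, it is a constant function, say with
value $c$. Therefore $\{q:(q,\bar y)\in R\}$ is a nonempty closed convex
invariant subset of $Q$, and so it equals $Q$. Taking $\gamma=1$ gives
$f(Q)\subseteq[c,c+1]$, which contradicts $f(Q)=[0,2]$.
\end{proof}

\subsection{A universal minimal subshift}\label{sec-univ}
Let $\Lambda$ be a free group of rank $2$, let $\Delta=\Lambda\times\Z$, and
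let $W=2^\Delta$. The \textbf{ray} of $w\in W$ is the sequence
$w(1,0),w(1,1),w(1,2),\dots$. Let $\sigma$ be the homeomorphism of $W$ that
flips the coordinate $(1,0)$. Let $\tau$ be the homeomorphism that rewrites the
ray by
\[
 00u\mapsto0u,\qquad 01u\mapsto10u,\qquad 1u\mapsto11u,
\]
and leaves the other coordinates alone. (On the ray, these are the generators
of tail equivalence used in \cite[Section 4.2]{FKSV}.) Let $g_0,\dots,g_4$ list
$\sigma$, $\tau$ and the shifts by three generators of $\Delta$, and let $G$ be
the group they generate.

\begin{lem}\label{lamp}
The action of $G$ on $W$ is minimal, and its orbit equivalence relation is
compressible and universal.
\end{lem}

\begin{proof}
Any single coordinate is flipped by a conjugate of $\sigma$, so all orbits are
dense.

Let $T\colon W\to W$ insert a $0$ at the start of the ray. Then
$T(w)=\tau^{-1}(w)$ if $w(1,0)=0$, and $T(w)=\sigma\tau(w)$ otherwise. So $T$
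is a Borel injection that maps each orbit into itself. Its range omits the
point $\sigma T(w)$ of the orbit of $w$. This proves compressibility.

For $x\in2^\Lambda$, define $\hat x\in W$ by $\hat x(\lambda,n)=x(\lambda)$.
Write $w\approx w'$ if $w,w'$ differ in finitely many coordinates, and note
that $\hat x\approx\hat y$ implies $x=y$. If $w\approx\hat x$, then the ray of
$w$ is eventually constant, so
\[
 \sigma(w)\approx\hat x,\qquad
 \tau^{\pm1}(w)\approx\hat x,\qquad
 (\lambda,n)\cdot w\approx\widehat{\lambda\cdot x}.
\]
By induction on word length, $\hat y\in G\cdot\hat x$ implies
$y\in\Lambda\cdot x$. The converse holds because
$(\lambda,0)\cdot\hat x=\widehat{\lambda\cdot x}$. Thus $x\mapsto\hat x$ is a
Borel reduction, and universality follows from fact (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{univ}]
Let $\F_2=\langle a,b\rangle$ act on $V=W\times\Z/5\Z$ by
\[
 a\cdot(w,i)=(w,i+1),\qquad b\cdot(w,i)=(g_i(w),i).
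\]
Call $i$ the level of $(w,i)$. Since $a^{-j}ba^j\cdot(w,i)=(g_{i+j}(w),i)$, the
subgroup $H=\langle a^{-j}ba^j:0\le j<5\rangle$ preserves each level and
induces on it exactly the group $G$. The $\F_2$-orbits are therefore the sets
$(G\cdot w)\times\Z/5\Z$. By Lemma~\ref{lamp}, the action on $V$ is minimal,
and its orbit equivalence relation is compressible and universal.

Consider the clopen set
\[
 U=(W\times\{0\})\cup\{(w,1):w(1,0)=1\}.
\]
Define $\pi\colon V\to2^{\F_2}$ by $\pi(v)(\gamma)=1$ iff
$\gamma^{-1}\cdot v\in U$. This map is continuous and equivariant. To see that
it is injective, we recover $v=(w,i)$ from $\pi(v)$.

An $H$-orbit is contained in $U$ iff it lies on level $0$; on level $1$, one
can leave $U$ by applying $\sigma$. So $i$ is the unique $j\in\{0,\dots,4\}$
with $Ha^{-j}\cdot v\subseteq U$, and this is determined by $\pi(v)$. Next, for
$\delta\in\Delta$, fix $h_\delta\in H$ acting on level $1$ as the shift by
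$\delta^{-1}$. Then $w(\delta)=1$ iff $h_\delta a^{1-i}\cdot v\in U$. So
$\pi(v)$ determines $w$ too.

Hence $\pi(V)$ is a minimal subshift whose orbit equivalence relation is
compressible and universal. By fact (b), it realizes every compressible
universal CBER. Finally, for $2\le n\le\infty$, fix a surjective homomorphism
$p\colon\F_n\to\F_2$. The map $x\mapsto x\circ p$ carries $\pi(V)$
homeomorphically onto a subshift of $2^{\F_n}$ and takes orbits onto orbits.
\end{proof}

\section{Open problems}\label{sec-prob}
The arguments above do not settle the following two questions from
\cite{FKSV}. For the first, observe that the realizations in
Section~\ref{sec-real} are purely Borel constructions, and give no control over
the continuity of a generating action.

\begin{prob}
Can each non-smooth $E\in\ap$ be realized by a continuous action of a countable
group on a compact Polish space?
\end{prob}

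\begin{prob}
If a countable group $\Gamma$ contains $\F_2$, must some minimal subshift of
$2^\Gamma$ have a universal orbit equivalence relation?
\end{prob}

\end{document}
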